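\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{application}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\car}{\mathcal{C}}
\newcommand{\Hw}{H^0(X,\Omega^1)}
\newcommand{\Hone}{H^1(X,\OO)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Jac}{Jac}

\title{A sharp lower bound for the Ekedahl--Oort type of a projective curve}
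\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-torsion of the Jacobian of a curve of genus $g$ in characteristic $p$ is classified by its Ekedahl--Oort type, a sequence $[\nu_1,\dots,\nu_g]$. All $2^g$ types occur for abelian varieties. The question is which of them occur for curves.

We prove that, for smooth projective curves of degree $o(g)$, the Hermitian curves have asymptotically the smallest possible type, in every coordinate at once. Namely, all such curves satisfy $\nu_i\ge \frac{p+1}{2p}\,i-o(g)$, with equality for Hermitian curves. This covers all smooth complete intersections in every characteristic. For odd $p$, the same sharp bound holds for hyperelliptic curves and for all simply ramified covers of the line of degree $o(g)$. It follows that only an exponentially small proportion of the types occur for these curves. For arbitrary curves of gonality $o(g)$ we prove $\nu_i\ge i^2/4g-o(g)$, a bound whose main term does not depend on $p$.
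\end{abstract}

\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g\geq 1$ over an algebraically closed field $k$ of characteristic $p>0$. The group scheme $\Jac(X)[p]$ is determined by the Ekedahl--Oort type $\nu=[\nu_1,\dots,\nu_g]$ of $X$. This is a path which starts at $\nu_0=0$ and rises by $0$ or $1$ at each step. The highest path, $\nu_i=i$, belongs to ordinary curves. The lowest, $\nu_i=0$, belongs to superspecial curves. The endpoint $\nu_g$ is the rank of the Cartier operator $\car$ on $\Hw$.

Ekedahl showed that the lowest path does not occur when $g>p(p-1)/2$ \cite{Ek}. So one would like to know how low the path of a curve can be. This paper gives an asymptotically exact answer for curves whose degree in some projective space is small compared with their genus. No automorphisms, equations or genericity are assumed.

The rest of the introduction covers (1.1) the Hermitian curves, which turn out to be extremal; (1.2) the main results; (1.3) applications; (1.4) the relation with the literature; and (1.5) the plan of the paper. Throughout, we write
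\[
\alpha=\frac{p+1}{2p}.
\]
In asymptotic statements, $p$ is fixed and $g\to\infty$.

\subsection{A result of Pries and Weir}

For a power $q$ of $p$, the Hermitian curve $X_q:y^q+y=x^{q+1}$ is a smooth plane curve of degree $q+1$ and genus $g=q(q-1)/2$. Pries and Weir found its Dieudonn\'e module \cite{PW}. In particular they showed that, for $p^r\le q$,
\begin{equation}\label{Ehermitian}
\operatorname{rank}\big(\car^r\mid H^0(X_q,\Omega^1)\big)=\alpha^r\,q(q-p^r)/2 .
\end{equation}
The path of $X_q$ has many corners, but on the scale of $g$ it approaches the line of slope $\alpha$ as $q$ grows (Proposition \ref{Psharp}). In \cite{PW}, the constant $\alpha$ comes from counting carries in base $p$, by a calculation specific to the equation of $X_q$. We show that it is the constant in a general inequality.

\subsection{Main results}

A morphism $X\to\PP^1$ is \emph{simply ramified} if all its ramification indices are at most $2$. A fibre may contain several ramification points. The \emph{degree} of $\varphi:X\to\PP^m$ is $\deg\varphi^*\OO(1)$.

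\begin{definition}\label{Dsimple}
The curve $X$ is \emph{$n$-simple} if at least one of the following holds.
\begin{enumerate}
\item[(a)] There is an unramified morphism $X\to\PP^m$ of degree at most $n/2$, for some $m$.
\item[(b)] The prime $p$ is odd and there is a simply ramified morphism $X\to\PP^1$ of degree at most $n$.
\end{enumerate}
\end{definition}

Thus every smooth curve of degree $d$ in a projective space is $2d$-simple. Every hyperelliptic curve in odd characteristic is $2$-simple.

\begin{theorem}\label{Tmain}
If $X$ is $n$-simple and $n<g$, then
\[
\nu_i\ \ge\ \frac{p+1}{2p}\,i-\frac{10\,g}{\log_p(g/n)}\qquad(1\le i\le g).
\]
The main term is optimal for all $i$ simultaneously. For the Hermitian curves, and for the curves $y^2=x^m+1$ with $p\nmid 2m$, one has $\max_i|\nu_i-\alpha i|=o(g)$.
\end{theorem}

The hypothesis on ramification in (b) cannot be dropped (Example \ref{Ekummer}). Without it, and even with wild ramification, the path still lies above a curve that does not depend on $p$.

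\begin{theorem}\label{Tgeneral}
If $X$ has gonality $n<g$, then
\[
\nu_i\ \ge\ \frac{i^2}{4g}-\frac{10\,g}{\log_p(g/n)}\qquad(1\le i\le g).
\]
\end{theorem}

We do not claim that Theorem \ref{Tgeneral} is optimal. Neither theorem says anything about curves whose gonality is close to the generic value $g/2$, so they do not settle which types occur on the whole moduli space of curves.

\subsection{Applications}

A path chosen at random has slope $1/2$, and $\alpha>1/2$ for every $p$. Hence a typical path lies below the Hermitian one. This gives the first application, proved in Section \ref{Scount}.

\begin{application}\label{Aintro}
Let $p$ be any prime. Among the $2^g$ Ekedahl--Oort types of length $g$, the proportion which occur for a smooth projective curve of degree at most $g/4p^2$ is at most $\exp(-g/8p^2)$.
\end{application}

The second application is that \eqref{Ehermitian} is asymptotically minimal: on an $n$-simple curve, $\car^r$ has rank at least $\alpha^rg-p^rn$. We also extend Ekedahl's bound for superspecial hyperelliptic curves to simply ramified covers of any degree (Section \ref{Sranks}). The third application concerns the strata contained in the supersingular locus. For the curves considered here, such a type can be the local-local part of the $p$-torsion only if the $p$-rank is a definite fraction of the genus (Section \ref{Ssupersingular}).

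\subsection{Earlier work}

Re extended Ekedahl's theorem to the inequality $g\le(\nu_g+1)p(p-1)/2+p\nu_g$ for all curves, and $g<p\nu_g+(p+1)/2$ for hyperelliptic curves. He also bounded $g$ in terms of $r$ when $\car^r=0$ \cite{Re}. Zhou improved the case $\nu_g=1$ \cite{Zh}, and Frei treated it for hyperelliptic curves \cite{Fr}; see \cite[Section 14]{vdG} for a survey. Re's first bound needs no hypothesis on the gonality. On the other hand, his two inequalities concern only the endpoint of the path, and the resulting lower bounds for $\nu_g/g$ tend to $0$ as $p$ grows.

More is known for cyclic covers. Elkin bounded the $a$-number of Kummer covers of the line \cite{El}, and Booher and Cais bounded that of Artin--Schreier covers \cite{BC}. The entire type has been computed for hyperelliptic curves in characteristic $2$ \cite{EP}, for Hermitian curves \cite{PW} and for Fermat curves \cite{PU}. All of this work uses the group action.

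Several tools below are familiar. The expansion in powers of $T-x$ in Section \ref{Sexact} is a concrete form of the canonical filtration on the Frobenius pull-back of a Frobenius direct image. The Wronskian estimate in Lemma \ref{Llocal} is a local counterpart of the stability of such direct images. For both, see \cite{JRXY,Sun}. The passage to quadrics in Lemma \ref{Lpencil} is the usual device for producing Lefschetz pencils \cite{Ka}. The proof of sharpness rests on the description of $F$ and $V$ by characters found in \cite{PW,PU}.

\subsection{Outline of paper}

Section \ref{Snotation} fixes notation, explains the method when $p=3$, and proves a lemma on power series. Section \ref{Sexact} bounds the number of exact forms in a space of differentials which is nearly stable under multiplication by a function. Section \ref{Sfiltration} shows that enough members of the canonical filtration are of this kind. The two theorems are proved in Section \ref{Smain} and the applications in Section \ref{Sapplications}.

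\section{Notation and background}\label{Snotation}

\subsection{The de Rham cohomology and its filtration}

\subsubsection{The Cartier operator}

The operator $\car$ acts additively on rational differentials and satisfies $\car(u^p\omega)=u\,\car(\omega)$. It preserves regularity at each point, and its kernel consists of the exact differentials. If $\omega\in k[[t]]\,dt$ and $\car(\omega)=0$, then $\omega=df$ for some $f\in k[[t]]$.

\subsubsection{Frobenius and Verschiebung}\label{SFV}

Put $H=H^1_{\rm dR}(X)$. With its operators $F$ and $V$, it is the Dieudonn\'e module of $\Jac(X)[p]$ \cite[Section 5]{Oda}. We use the standard facts
\[
\ker F=\im V=\Hw,\qquad \ker V=\im F,\qquad \langle Fa,b\rangle=\langle a,Vb\rangle^p,
\]
where $\langle\ ,\ \rangle$ is the cup product. The last one gives $(VM)^\perp=F^{-1}(M^\perp)$ for every subspace $M\subset H$.

Choose a uniformizer $t_P$ at each point $P$. A \emph{cocycle} is a pair $(\eta,(f_P)_P)$, where $\eta$ is a rational differential, $f_P\in k((t_P))$ is regular for almost all $P$, and $\eta-df_P$ is regular at $P$ for all $P$. Resolving $\OO$ and $\Omega^1$ by rational sections and principal parts shows that $H$ is a quotient of the space of cocycles. The operator $V$ sends the class of a cocycle to $\car(\eta)\in\Hw$. Up to a universal sign, the cup product of this class with $\omega\in\Hw$ is $\sum_P\Res_P(f_P\omega)$.

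\subsubsection{The Ekedahl--Oort type}\label{SEO}

Our reference is \cite[Sections 5 and 9]{Oort}. The subspaces obtained from $0$ and $H$ by repeatedly applying $V$ and $F^{-1}$ form the \emph{canonical filtration}. It can be refined to a full flag $(N_i)$, with $\dim N_i=i$, which is stable under $V$ and $F^{-1}$. The type is $\nu_i=\dim V(N_i)$ for $0\le i\le g$. We need only two properties: $\nu_{i+1}-\nu_i\in\{0,1\}$, and
\begin{equation}\label{Enu}
\nu_{\dim N}=\dim V(N)\quad\text{for each member } N\subset\Hw \text{ of the canonical filtration.}
\end{equation}
The $a$-number of $X$ is $g-\nu_g$.

\subsubsection{The defect of a space of differentials}

A \emph{coordinate} is a non-constant function $x\in k(X)$ all of whose poles are simple. Then $dx$ has a double pole at each pole of $x$. A separable morphism $X\to\PP^1$ is given by a coordinate once an unbranched point has been moved to $\infty$. We write $e_P$ for the ramification index of $x$ at $P$ and $d_P$ for the different exponent. If $x$ has degree $n$, then $\sum_Pd_P=2g-2+2n$.

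\begin{definition}
The \emph{defect} of a subspace $N\subset\Hw$ with respect to $x$ is
\[
\delta_x(N)=\dim\,(N+xN)/N .
\]
It is also the codimension in $N$ of $\{\omega\in N: x\omega\in N\}$.
\end{definition}

If $\omega$ is regular and vanishes at the poles of $x$, then $x\omega$ is regular. So $\delta_x(\Hw)\le n$. By induction on $l$,
\begin{equation}\label{Edefect}
\dim(N+xN+\dots+x^lN)\le\dim N+l\,\delta_x(N).
\end{equation}

\subsection{An example and conceptual overview}

Suppose that $p=3$ and that $x$ is simply ramified. The key fact is then the following: if $\omega_0,\omega_1,\omega_2$ are regular exact differentials with
\[
\omega_0+x\omega_1+x^2\omega_2=0,
\]
then all three vanish. So if $Z$ is the space of exact forms in $N$, the sum $Z+xZ+x^2Z$ is direct, and $3\dim Z\le\dim N+2\delta_x(N)$. When the defect is small, $\car$ therefore has rank at least about $\frac23\dim N$ on $N$, and $\frac23=\alpha$.

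For general odd $p$, one linear relation among three forms is replaced by $(p-1)/2$ relations among $p$ forms. This accounts for the ratio $1-\alpha=(p-1)/2p$. For $p=2$ we use two functions and one relation among four forms.

It remains to see that members of the canonical filtration have small defect. The identity $x\,\car(\omega)=\car(x^p\omega)$ implies that each use of $V$ or $F^{-1}$ multiplies the defect by at most about $p$. This controls words of length up to a fraction of $\log_p(g/n)$. The type can depend on much longer words, but a counting argument shows that short words already determine the path up to $o(g)$.

\subsection{A lemma on power series}

Let $x$ be a coordinate and let $P$ be a point which is not a pole of $x$. Write $t=t_P$ and let $\partial=d/dx$ act on $k((t))$. Note that $\partial^p=0$ and $d_P=\ord_t(dx/dt)$. For $0\le j\le p-1$, define
\[
A_j=\{u\in k((t)):\ u,\partial u,\dots,\partial^ju\in k[[t]]\},\qquad \lambda_P(j)=\dim_k A_j/A_{p-1}.
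\]

\begin{lemma}\label{Llocal}
\begin{enumerate}
\item With $s=p-1-j$, one has $\lambda_P(j)\le d_P\,s(s+1)/2p$.
\item If $p$ is odd, $e_P\le2$ and $j\ge(p-1)/2$, then $\lambda_P(j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements $1,x,\dots,x^{p-1}$ form a basis of $k((t))$ over $k((t^p))$. Let $L_r$ be the span of $1,\dots,x^r$. On $L_r$, the map $\partial^r$ is $r!$ times the coefficient of $x^r$, and $\partial^{r+1}=0$. The set $\partial^r(L_r\cap k[[t]])$ is a fractional ideal of $k[[t^p]]$ containing $1$. Write it as $t^{-pm_r}k[[t^p]]$ with $m_r\ge0$, and choose $v_r\in L_r\cap k[[t]]$ with $\partial^rv_r=t^{-pm_r}$.

The matrix $(\partial^av_r)_{0\le a,r\le s}$ is triangular, with determinant $t^{-p(m_0+\dots+m_s)}$. Multiplying this determinant by $(dx/dt)^{s(s+1)/2}$ gives the Wronskian of $v_0,\dots,v_s$ with respect to $t$, which lies in $k[[t]]$. Hence
\[
p(m_0+\dots+m_s)\le d_P\,s(s+1)/2 .
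\]

Let $A'=\bigoplus_{r<p}k[[t^p]]x^r$, so that $A'\subset A_{p-1}\subset A_j$. Filter $A'$ and $A_j$ by the spaces $L_r$, and identify the graded pieces with fractional ideals by means of $\partial^r$. For $A'$, each of these ideals is $k[[t^p]]$. Now let $u\in A_j\cap L_r$. If $r\le j$, then $\partial^ru\in k[[t^p]]$. If $r>j$, then $\partial^ju\in L_{r-j}\cap k[[t]]$, so $\partial^ru\in t^{-pm_{r-j}}k[[t^p]]$. Therefore $\dim A_j/A'\le m_1+\dots+m_s$, which proves (1).

(2) The case $e_P=1$ follows from (1). If $e_P=2$, choose $t$ with $x=x(P)+t^2$, so that $\partial t^m=\frac m2t^{m-2}$. For odd $m\le p-2$, the derivative $\partial^{(m+1)/2}t^m$ is a non-zero multiple of $t^{-1}$, and $(m+1)/2\le j$. So no such monomial occurs in an element of $A_j$. Thus $A_j\subset k[[t^2]]+t^pk[[t^2]]$. The right side is stable under $\partial$, and hence lies in $A_{p-1}$.
\end{proof}

\section{Exact differentials in spaces of small defect}\label{Sexact}

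The aim of this section is the following statement.

\begin{corollary}\label{Crank}
\begin{enumerate}
\item Suppose that $X$ is $n$-simple. There are coordinates $x,y$ of degree at most $n$, possibly equal, such that every subspace $N\subset\Hw$ satisfies
\[
\dim V(N)\ge\alpha\dim N-\frac p2\max\{\delta_x(N),\delta_y(N)\}.
\]
\item Let $x$ be any coordinate, of degree $n$. Then every subspace $N\subset\Hw$ satisfies
\[
\dim V(N)\ge\frac{(\dim N)^2}{4g}-(p-1)\delta_x(N)-\frac n4 .
\]
\end{enumerate}
\end{corollary}

In this section $N$ is a subspace of $\Hw$ and $Z=N\cap\ker\car$. Thus $\dim V(N)=\dim N-\dim Z$.

\subsection{Polynomials with exact coefficients}

\begin{proposition}\label{Pkey}
Let $x$ be a coordinate and let $j$ be an integer with $(p-1)/2\le j\le p-1$. Then
\[
p\dim Z\le j\big(\dim N+(p-1)\delta_x(N)\big)+\sum_P\lambda_P(j),
\]
where $P$ runs over the points which are not poles of $x$.
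\end{proposition}

\begin{proof}
Let $T$ be an indeterminate. Let $\cP$ be the space of polynomials $\Phi(T)=\sum_{l=0}^{p-1}\omega_lT^l$ with $\omega_l\in Z$. Its dimension is $p\dim Z$. Expand $\Phi$ about $T=x$:
\[
\Phi(T)=\sum_{i=0}^{p-1}\Phi_i\,(T-x)^i,\qquad \Phi_i=\sum_{l\ge i}\binom li x^{l-i}\omega_l .
\]
Let $\cP_i\subset\cP$ be defined by $\Phi_0=\dots=\Phi_{i-1}=0$. Then $\cP_p=0$, and $\Phi\mapsto\Phi_i$ is injective on $\cP_i/\cP_{i+1}$. Every $\Phi_i$ lies in $N+xN+\dots+x^{p-1}N$. By \eqref{Edefect},
\[
\dim\cP/\cP_j\le j\big(\dim N+(p-1)\delta_x(N)\big).
\]
It remains to show that $\dim\cP_j\le\sum_P\lambda_P(j)$. Let $0\le i\le p-1$ and $\Phi\in\cP_i$. We examine the function $w=\Phi_i/dx$ at each point of $X$.

\emph{At a pole $P$ of $x$.} Write $\Phi(T)=(1-T/x)^iQ(T)$, where $Q$ is a polynomial of degree at most $p-1-i$. The element $1-T/x$ is a unit of $\OO_P[[T]]$, so the coefficients of $Q$ are regular at $P$. Since $\Phi_i=(-x)^{-i}Q(x)$, we get
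\begin{equation}\label{Epole}
\ord_P\Phi_i\ge 2i-(p-1).
\end{equation}
If $i\ge j$, it follows that $\Phi_i$ is regular at $P$, and so $w$ vanishes at $P$.

\emph{At any other point $P$.} Write $\omega_l=df_l$ with $f_l\in k[[t]]$, and expand
\[
\sum_lf_lT^l=\sum_{r=0}^{p-1}G_r\,(T-x)^r,\qquad G_r\in k[[t]].
\]
Put $G_p=0$. Differentiating, with $T$ held constant, gives
\[
\Phi_r/dx=\partial G_r-(r+1)G_{r+1}.
\]
As $\Phi_r=0$ for $r<i$, we obtain $\partial^rG_0=r!\,G_r$ for $r\le i$. Hence $G_0\in A_i$, and
\[
w\equiv\partial^{i+1}G_0/i!\pmod{k[[t]]}.
\]
So the principal part of $w$ at $P$ lies in the image of $\partial^{i+1}:A_i\to k((t))/k[[t]]$. This image is isomorphic to $A_i/A_{i+1}$ if $i\le p-2$, and it is zero if $i=p-1$.

Now let $i\ge j$. A function which vanishes at the poles of $x$ is determined by its principal parts at the other points. Therefore $\cP_{p-1}=0$, and $\dim\cP_i/\cP_{i+1}\le\sum_P\dim A_i/A_{i+1}$ for $j\le i\le p-2$. Summing over $i$ completes the proof.
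\end{proof}

\begin{corollary}\label{Codd}
Suppose that $p$ is odd. Let $x$ be a coordinate and put $R'=\sum_{e_P\ge3}d_P$. Then
\[
\dim V(N)\ge\alpha\dim N-\frac p2\,\delta_x(N)-\frac{R'}8 .
\]
\end{corollary}

\begin{proof}
Take $j=(p-1)/2$. By Lemma \ref{Llocal}, $\sum_P\lambda_P(j)\le R'(p^2-1)/8p$. Divide the inequality of Proposition \ref{Pkey} by $p$, and note that $j/p=1-\alpha<1/2$.
\end{proof}

\subsection{Characteristic two}

\begin{proposition}\label{Ptwo}
Suppose that $p=2$. Let $x,y$ be coordinates with no ramification point in common. Then
\[
4\dim Z\le\dim N+\delta_x(N)+2\delta_y(N).
\]
\end{proposition}

\begin{proof}
The right side is an upper bound for $\dim(N+xN+yN+xyN)$. So it suffices to show that the sum $Z+xZ+yZ+xyZ$ is direct. Suppose that $\omega_0+x\omega_1+y\omega_2+xy\omega_3=0$ with $\omega_l\in Z$. Exactness means that $\omega_l=u_l^2\,dx$ for some $u_l\in k(X)$. Dividing the relation by $dx$ and differentiating gives $(u_1^2+yu_3^2)\,dx=(u_2^2+xu_3^2)\,dy$. Thus there is a function
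\[
w=\frac{\omega_2+x\omega_3}{dx}=\frac{\omega_1+y\omega_3}{dy}.
\]
By the first expression $w$ vanishes at the poles of $x$, and by the second it vanishes at the poles of $y$. At any other point, one of $dx$ and $dy$ is non-vanishing, so $w$ is regular. Hence $w=0$ and $u_2^2=xu_3^2$. Since $x$ is not a square, $\omega_2=\omega_3=0$. Then $\omega_1=0$ and $\omega_0=0$ as well.
\end{proof}

\subsection{The choice of coordinates}

\begin{lemma}\label{Lpencil}
Let $\varphi:X\to\PP^m$ be an unramified morphism of degree $d$.
\begin{enumerate}
\item If $p$ is odd, then $X$ has a simply ramified coordinate of degree $2d$.
\item For any $p$, the curve $X$ has two coordinates of degree $d$ with no ramification point in common.
\end{enumerate}
\end{lemma}

\begin{proof}
For each point $P$, there are linear forms whose pull-backs vanish at $P$ to orders exactly $0$ and $1$.

(1) Let $W\subset H^0(X,\varphi^*\OO(2))$ be the image of the space of quadrics. At each $P$, it contains sections of orders $0$, $1$ and $2$. So the subspaces $W(-P)$ and $W(-3P)$ of sections of order at least $1$ and at least $3$ have codimensions $1$ and $3$. In the Grassmannian of $2$-planes in $W$, the planes contained in $W(-P)$ and the planes meeting $W(-3P)$ non-trivially form subsets of codimension at least $2$. As $X$ has dimension $1$, a general plane belongs to none of these subsets. It defines a morphism to $\PP^1$ of degree $2d$ with all $e_P\le2$. This morphism is separable because $p>2$.

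(2) A general pencil of hyperplanes has no base point on $X$ and is unramified at any given finite set of points. In particular it is separable. Let $x$ come from one such pencil, and let $y$ come from one which is unramified at the ramification points of $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Crank}]
(1) If $p$ is odd, then $X$ has a simply ramified coordinate $x$ of degree at most $n$, by definition or by Lemma \ref{Lpencil}(1). Apply Corollary \ref{Codd} with $R'=0$ and take $y=x$. If $p=2$, then $\alpha=3/4$, and we apply Lemma \ref{Lpencil}(2) and Proposition \ref{Ptwo}.

(2) We may assume $N\ne0$. Put $\theta=p\dim N/2g$, so that $0<\theta\le p/2$. Let $s$ be the integer with $s<\theta\le s+1$. Then $0\le s\le(p-1)/2$, so Proposition \ref{Pkey} applies with $j=p-1-s$. By Lemma \ref{Llocal}(1), $\sum_P\lambda_P(j)\le(g+n)s(s+1)/p$. Using $s(s+1)\le p^2/4$, we find
\begin{align*}
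\dim V(N)&\ge\frac{s+1}p\dim N-\frac{s(s+1)}{p^2}\,g-(p-1)\delta_x(N)-\frac n4\\
&=\frac g{p^2}(s+1)(2\theta-s)-(p-1)\delta_x(N)-\frac n4 .
\end{align*}
Both $s+1$ and $2\theta-s$ are at least $\theta$, and $g\theta^2/p^2=(\dim N)^2/4g$.
\end{proof}

\section{The canonical filtration}\label{Sfiltration}

Define flags $\cF_r$ in $H$, with repetitions allowed, as follows. The flag $\cF_0$ is $0\subset H$. If $\cF_r$ is $0=M_0\subset\dots\subset M_{2^r}=H$, then $\cF_{r+1}$ is
\[
0=VM_0\subset\dots\subset VM_{2^r}=\Hw=F^{-1}M_0\subset\dots\subset F^{-1}M_{2^r}=H .
\]
All these subspaces belong to the canonical filtration. The identity $(VM)^\perp=F^{-1}(M^\perp)$ shows by induction that $M_a^\perp=M_{2^r-a}$ in $\cF_r$. For $r\ge1$, the \emph{lower members} of $\cF_r$ are $M_0,\dots,M_{2^{r-1}}=\Hw$. The lower members of $\cF_{r+1}$ are therefore the spaces $V(N)$ and $V(N^\perp)$, where $N$ is a lower member of $\cF_r$.

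\subsection{Growth of the defect}

\begin{proposition}\label{Pdefect}
Let $x$ be a coordinate of degree $n$ and let $r\ge1$. Every lower member $N$ of $\cF_r$ satisfies $\delta_x(N)\le2p^rn$.
\end{proposition}

\begin{proof}
Let $N$ be any subspace of $\Hw$ and put $\delta=\delta_x(N)$. We first show that
\begin{equation}\label{Egrowth}
\delta_x(V(N))\le p\delta,\qquad \delta_x(V(N^\perp))\le p(\delta+n).
\end{equation}
By \eqref{Edefect}, the subspace $N'=\{\omega\in N:x^p\omega\in N\}$ has codimension at most $p\delta$ in $N$. For $\omega\in N'$, we have $x\,\car(\omega)=\car(x^p\omega)\in V(N)$. As $V(N')$ has codimension at most $p\delta$ in $V(N)$, the first inequality follows.

Next let $\cZ$ be the space of cocycles $(\eta,(f_P))$ such that $\sum_P\Res_P(f_P\omega)=0$ for all $\omega\in N$. By Section \ref{SFV}, the semilinear map $(\eta,(f_P))\mapsto\car(\eta)$ sends $\cZ$ onto $V(N^\perp)$. Let $\cZ'\subset\cZ$ be the subspace on which
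\begin{enumerate}
\item[(i)] $\eta-df_P$ vanishes to order at least $p$ at each pole $P$ of $x$; and
\item[(ii)] $\sum_P\Res_P(x^pf_P\omega)=0$ for all $\omega\in N$.
\end{enumerate}
Condition (i) consists of $pn$ linear equations. Condition (ii) holds automatically for $\omega\in N'$, so it adds at most $p\delta$ equations. Thus the image of $\cZ'$ has codimension at most $p(\delta+n)$ in $V(N^\perp)$.

Take an element of $\cZ'$. Since $x^p\eta-d(x^pf_P)=x^p(\eta-df_P)$, the pair $(x^p\eta,(x^pf_P))$ is a cocycle by (i). It lies in $\cZ$ by (ii). Hence $x\,\car(\eta)=\car(x^p\eta)\in V(N^\perp)$. This proves the second inequality in \eqref{Egrowth}.

Let $\delta_r$ be the largest defect of a lower member of $\cF_r$. Then $\delta_1\le n$, and \eqref{Egrowth} gives $\delta_{r+1}+2n\le p(\delta_r+2n)$. So $\delta_r\le3p^{r-1}n\le2p^rn$.
\end{proof}

\subsection{From short words to the whole type}

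A \emph{step} of $\cF_r$ is a pair $M\subset M'$ of consecutive members. Its \emph{size} is $\dim M'/M$. Each step has two \emph{children} in $\cF_{r+1}$, namely $VM\subset VM'$ and $F^{-1}M\subset F^{-1}M'$, and each step of $\cF_{r+1}$ arises exactly once in this way. Since $\ker V=\im F$,
\[
\dim VM+\dim F^{-1}M=\dim M+g .
\]
So the sizes of the two children add up to the size of the parent.

\begin{proposition}\label{Pinterpolate}
Let $\psi:[0,g]\to\RR$ satisfy $0\le\psi(b)-\psi(a)\le b-a$ whenever $a\le b$. Let $K\ge1$ be an integer and let $E\ge0$. Suppose that $\dim V(N)\ge\psi(\dim N)-E$ for every lower member $N$ of $\cF_1,\dots,\cF_K$. Then
\[
\nu_i\ge\psi(i)-E-2g/K\qquad(1\le i\le g).
\]
\end{proposition}

\begin{proof}
Put $\sigma=2g/K$. Let $S_r$ be the sum of $\max(c-\sigma,0)$ over the sizes $c$ of the steps of $\cF_r$. Replacing a step by its two children does not increase this sum. It lowers the sum by $\sigma$ if both children have size greater than $\sigma$. Now $S_1<2g=K\sigma$ and $S_{K+1}\ge0$. So there is an $r$ with $1\le r\le K$ such that every step of $\cF_r$ has a child of size at most $\sigma$.

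Given $i$, choose consecutive lower members of this $\cF_r$, of dimensions $a\le i\le b$. By \eqref{Enu}, the children of this step have sizes $\nu_b-\nu_a$ and $(b-a)-(\nu_b-\nu_a)$. If the first is at most $\sigma$, then
\[
\nu_i\ge\nu_a\ge\nu_b-\sigma\ge\psi(b)-E-\sigma\ge\psi(i)-E-\sigma .
\]
If the second is at most $\sigma$, then
\[
\nu_i\ge\nu_b-(b-i)\ge\nu_a+(i-a)-\sigma\ge\psi(a)+(i-a)-E-\sigma\ge\psi(i)-E-\sigma .\qedhere
\]
\end{proof}

\section{The main theorems}\label{Smain}

\subsection{The lower bounds}

\begin{theorem}\label{Tprecise}
Let $K\ge1$ be an integer and let $1\le i\le g$.
\begin{enumerate}
\item If $X$ is $n$-simple, then $\nu_i\ge\alpha i-2g/K-p^{K+1}n$.
\item If $X$ has gonality $n$, then $\nu_i\ge i^2/4g-2g/K-2p^{K+1}n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{Pdefect}, the lower members of $\cF_1,\dots,\cF_K$ have defect at most $2p^Kn$ with respect to every coordinate of degree at most $n$.

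For (1), Corollary \ref{Crank}(1) shows that Proposition \ref{Pinterpolate} applies with $\psi(i)=\alpha i$ and $E=p^{K+1}n$.

For (2), a non-constant function of minimal degree is not a $p$th power, so $X$ has a coordinate of degree $n$. Corollary \ref{Crank}(2) shows that Proposition \ref{Pinterpolate} applies with $\psi(i)=i^2/4g$ and $E=2p^{K+1}n$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorems \ref{Tmain} and \ref{Tgeneral}]
Put $\ell=\log_p(g/n)>0$. If $\ell<8$, then $10g/\ell>g$ and there is nothing to prove. Otherwise take $K=\lfloor\ell/2\rfloor-1\ge\ell/4$ in Theorem \ref{Tprecise}. Then $2g/K\le8g/\ell$ and $p^{K+1}n\le p^{-\ell/2}g\le g/\ell$.
\end{proof}

\subsection{Sharpness}

Let $X$ be the smooth projective model of $y^e=x^m+1$, where $p\nmid em$. The group $\mu_m\times\mu_e$ acts on $X$. Identify its character $(a,b)$ with the point $(a/m,b/e)$ of $\TT=(\RR/\ZZ)^2$. Let $\Delta\subset\TT$ be the open triangle $\{u>0,\ v>0,\ u+v<1\}$. The forms $x^{a-1}y^{b-e}dx$ with $a,b\ge1$ and $a/m+b/e<1$ are a basis of $\Hw$. So $\Hw$ is the sum of the characters in $\Delta$, and by duality $\Hone$ is the sum of the characters in $-\Delta$. Thus $H=\bigoplus_{z\in\Sigma}H_z$, where each $H_z$ is a line and $\Sigma$ is the set of characters $(u,v)$ for which $u$, $v$ and $u+v$ are non-zero.

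Multiplication by $p$ permutes $\Sigma$. By semilinearity, $F(H_z)\subset H_{pz}$ and $V(H_{pz})\subset H_z$. For $S\subset\TT$, let $H_S$ be the sum of the $H_z$ with $z\in S\cap\Sigma$, and let $p^{-1}S=\{z:pz\in S\}$. Since $\ker F=\im V=H_\Delta$,
\begin{equation}\label{Esets}
V(H_S)=H_{\Delta\cap p^{-1}S},\qquad F^{-1}(H_S)=H_{\Delta\cup p^{-1}S}.
\end{equation}
Hence the members of $\cF_r$ have the form $H_S$, for polygonal sets $S$ which do not depend on $e$ or $m$.

The next proposition completes the proof of Theorem \ref{Tmain}. Recall that $X_q$ is isomorphic over $k$ to the curve with $e=m=q+1$.

\begin{proposition}\label{Psharp}
Suppose that $e=m$, or that $e=2$. Then $\max_i|\nu_i-\alpha i|=o(g)$ as $m\to\infty$.
\end{proposition}

\begin{proof}
The set $\Sigma$ becomes equidistributed in $Y$, where $Y=\TT$ if $e=m$, and $Y$ is the circle $\{v=1/2\}$ if $e=2$. Let $\mu$ be the uniform probability measure on $Y$. Multiplication by $p$ maps $Y$ to itself.

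Let $(u,v)\in\Delta\cap Y$. If $Y=\TT$, its preimages are the $p^2$ points $((u+a)/p,(v+b)/p)$ with $0\le a,b<p$. Those in $\Delta$ are the $p(p+1)/2$ points with $a+b\le p-1$. If $Y$ is the circle, then $0<u<1/2$ and the preimages in $Y$ are the $p$ points $((u+a)/p,1/2)$. Those in $\Delta$ are the $(p+1)/2$ points with $a\le(p-1)/2$. In both cases the proportion is $\alpha$. Hence
\[
\mu(\Delta\cap p^{-1}S)=\alpha\,\mu(S)\qquad\text{for polygonal } S\subset\Delta .
\]
By the symmetry $z\mapsto-z$, the same formula holds with $1-\alpha$ in place of $\alpha$ if $S$ is disjoint from $\Delta$.

Fix $r\ge1$. By \eqref{Enu} and \eqref{Esets}, we have $\nu_i=\alpha i+o(g)$ whenever $i$ is the dimension of a lower member of $\cF_r$. The two formulas also show, by induction on $r$, that each step of $\cF_r$ has size at most $\alpha^{r-1}g+o(g)$. As $\nu$ is non-decreasing, $|\nu_i-\alpha i|\le\alpha^{r-1}g+o(g)$ for all $i$. Now let $r\to\infty$.
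\end{proof}

\begin{example}\label{Ekummer}
Take $e=p+1$ and let $m\to\infty$. These curves are tame covers of the line of bounded degree. The set $\Sigma$ becomes equidistributed in the $p$ circles $v=1-\rho$, where $\rho=c/(p+1)$ and $1\le c\le p$. On such a circle, $\Delta$ is the arc $0<u<\rho$. Within this arc, $\Delta\cap p^{-1}\Delta$ is the set where the fractional part of $pu$ lies in $(0,1-\rho)$. Since $p\rho=(c-1)+(1-\rho)$, this set has length $c(1-\rho)/p$. Summing over $c$ gives
\[
\frac{\nu_g}g\longrightarrow\frac{(p+2)/6}{p/2}=\frac{p+2}{3p}<\alpha .
\]
So, for every $p$, Theorem \ref{Tmain} fails for arbitrary tame covers of small degree.
\end{example}

\section{Applications}\label{Sapplications}

\subsection{Most types do not occur}\label{Scount}

The following statement contains Application \ref{Aintro}.

\begin{application}\label{Acount}
Suppose that $n\le g/2p^2$. At most $2^g\exp(-g/8p^2)$ Ekedahl--Oort types occur for $n$-simple curves of genus $g$.
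\end{application}

\begin{proof}
Corollary \ref{Crank}(1), with $N=\Hw$, gives $\nu_g\ge\alpha g-pn/2\ge g/2+g/4p$. For a type chosen uniformly at random, $\nu_g$ is a sum of $g$ independent fair bits. By Hoeffding's inequality, the probability that $\nu_g\ge g/2+g/4p$ is at most $\exp(-g/8p^2)$.
\end{proof}

For large $g$, this applies to all smooth complete intersections together, in projective spaces of all dimensions. Indeed, such a curve, cut out by forms of degrees $a_j\ge2$, has degree $d=\prod a_j$ and
\[
2g-2=d\Big(\sum_j(a_j-1)-2\Big)\ge d(\log_2d-2).
\]
So $d=o(g)$, uniformly. For the same reason, all smooth complete intersections satisfy $\nu_i\ge\alpha i-o(g)$.

For odd $p$, we also obtain information about an arbitrary curve of typical type. All but $o(2^g)$ types have $\nu_g\le g/2+g^{2/3}$. If $X$ has such a type, then Corollary \ref{Codd} shows that every separable map $X\to\PP^1$ of degree $o(g)$ satisfies
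\[
\sum_{e_P\ge3}d_P\ge\frac{4g}p-o(g).
\]

\subsection{Ranks of the Cartier operator}\label{Sranks}

For iterates of $\car$, the error term is much smaller than in Theorem \ref{Tmain}. The next statement should be compared with \eqref{Ehermitian}.

\begin{application}
If $X$ is $n$-simple and $r\ge1$, then $\car^r$ has rank at least $\alpha^rg-p^rn$ on $\Hw$.
\end{application}

\begin{proof}
Let $U_j=V^j(\Hw)$. By \eqref{Egrowth}, $U_j$ has defect at most $p^jn$ with respect to any coordinate of degree at most $n$. Corollary \ref{Crank}(1) gives $\dim U_{j+1}\ge\alpha\dim U_j-p^{j+1}n/2$. The claim follows because $p+\dots+p^r\le2p^r$.
\end{proof}

For $r=1$, the count in Proposition \ref{Pkey} can be made more exactly.

\begin{application}\label{Aekedahl}
Suppose that $p$ is odd and that $X\to\PP^1$ is simply ramified of degree $n$. Then the $a$-number of $X$ satisfies
\[
a\le\frac{p-1}{2p}\,g+\frac{p^2-1}{4p}\,(n-1).
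\]
In particular, if $X$ is superspecial, then $g\le(p-1)(n-1)/2$.
\end{application}

For $n=2$, the last inequality is Ekedahl's bound for hyperelliptic curves \cite{Ek}, which is attained by $y^2=x^p-x$.

\begin{proof}
Let $x$ be a coordinate giving the cover and let $D$ be its divisor of poles. Use the notation in the proof of Proposition \ref{Pkey}, with $N=\Hw$ and $j=(p-1)/2$. Then $\cP_j=0$ by Lemma \ref{Llocal}(2).

Let $i<j$, let $\Phi\in\cP_i$ and put $c=p-1-2i$. By \eqref{Epole}, $\Phi_i\in H^0(X,\Omega^1(cD))$, a space of dimension $g-1+cn$. A regular form on $X$ has trace zero on $\PP^1$, so $\Phi_i$ has trace zero too. For each $l$ with $2\le l\le c$, some form has a pole of order $l$ at one point of $D$ and no other pole. Its trace has a pole of order $l$ at $\infty$. So the trace map has rank at least $c-1$, and $\dim\cP_i/\cP_{i+1}\le g+c(n-1)$. Summing over $c=2,4,\dots,p-1$ gives
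\[
pa\le\frac{p-1}2\,g+\frac{p^2-1}4\,(n-1).
\]
For the last assertion, put $a=g$.
\end{proof}

\subsection{Types from the supersingular locus}\label{Ssupersingular}

Let $f$ be the $p$-rank of $X$ and put $h=g-f$. Then $\Jac(X)[p]\simeq(\ZZ/p\times\mu_p)^f\times G$, where $G$ is local-local. If $\nu'$ is the type of $G$, then $\nu_{f+i}=f+\nu'_i$ for $0\le i\le h$. In the moduli space of principally polarized abelian varieties of dimension $h$, the stratum of type $\nu'$ lies inside the supersingular locus exactly when $\nu'_{\lceil h/2\rceil}=0$; see \cite[Section 6.3]{PW} and the reference given there. The last application uses the bounds at an interior point of the path.

\begin{application}
Suppose that $\nu'_{\lceil h/2\rceil}=0$.
\begin{enumerate}
\item If $X$ is $n$-simple with $n=o(g)$, then $f\ge\frac{p+1}{3p-1}\,g-o(g)$.
\item If $X$ has gonality $o(g)$, then $f\ge(7-4\sqrt3)\,g-o(g)$.
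\end{enumerate}
\end{application}

\begin{proof}
Let $i=f+\lceil h/2\rceil$. Then $i\ge(g+f)/2$ and $\nu_i=f$. In case (1), Theorem \ref{Tmain} gives $f\ge\alpha(g+f)/2-o(g)$. In case (2), Theorem \ref{Tgeneral} gives $f\ge(g+f)^2/16g-o(g)$. Solve each inequality for $f/g$.
\end{proof}

\end{document}
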